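\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Cw}{\mathcal{C}^\omega}
\newcommand{\lb}{\underline{l}}
\newcommand{\mb}{\overline{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Penrose's Integral Formula on a Curved Background:\\
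Arbitrary Spin and Optimal Regularity of the Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: A massless field of arbitrary spin inside a light cone of a curved
space-time is shown to be the sum of Penrose's integral and of a tail with
integrable kernel, both acting on the null datum alone. The second derivatives
of the metric need only have a modulus of continuity $\omega$ with
$\int_0\omega(h)\,dh/(h\sqrt{|\log h|})<\infty$. This condition is optimal for
the Weyl and Maxwell equations. In particular, the formula holds for
$C^{2,\gamma}$ metrics and fails for some $C^2$ metrics.

R\'esum\'e: La formule de Penrose s'\'etend \`a tout spin en espace-temps courbe,
en fonction de la seule donn\'ee nulle. Nous d\'eterminons le module de
continuit\'e optimal pour les d\'eriv\'ees secondes de la m\'etrique.
\end{quote}

In 1963, Penrose \cite{P} showed that a solution of the massless field equation
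\begin{equation}\label{field}
\nabla^{AA'}\phi_{A\dots F}=0,\qquad \phi_{A\dots F}=\phi_{(A\dots F)}\quad(n\text{ indices}),
\end{equation}
inside a light cone of Minkowski space is an explicit integral of one of its
components on the cone, the null datum $\phi_0$. Joudioux \cite{J} obtained a
curved version from Friedlander's fundamental solution \cite{F}. It requires a
smooth metric, a geodesically convex domain and data vanishing near the vertex.
For $n\ge2$ it involves the $n$ components $\phi_0,\dots,\phi_{n-1}$, and it is
reduced to the null datum only in the flat case. Joudioux expected his method to
yield sharp estimates and to survive for $C^2$ metrics.

H\"afner and Nicolas \cite{HN} proved that the problem is well posed for spin
$\frac12$ on smooth backgrounds, by H\"ormander's energy method \cite{H}. The
Kirchhoff--Sobolev formulae of Klainerman and Rodnianski \cite{KR} and Shao
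\cite{Sh} do not need convexity, but their error terms contain the unknown
solution. Romanov \cite{R} described the exact fundamental solution of wave
equations with coefficients of high finite smoothness. For rough time-independent
coefficients, Hassell and Rozendaal \cite{HR} and Liu, Rozendaal and Song
\cite{LRS} proved sharp $L^p$ and $\mathrm{bmo}$ estimates. In three space
dimensions the latter hold for $C^{2,\gamma}$ coefficients. They do not give the
$L^\infty$ bound which an integral formula implies.

We prove here a formula in terms of the null datum for every spin, and we find
how much regularity it needs. Let the second derivatives of the metric have a
modulus of continuity $\omega$ such that
\begin{equation}\label{cond}
\int_0^{1/2}\frac{\omega(h)}{h\sqrt{\log(1/h)}}\,dh<\infty .
\end{equation}
This is weaker than Dini's condition: it allows $\omega(h)=|\log h|^{-\gamma}$
for $\gamma>\frac12$. Let $\theta=\nabla_l\phi_0-(n+1)\rho\phi_0$ be Penrose's
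derivative of the null datum. Theorem \ref{main} states that
\begin{equation}\label{formula}
\phi_{A\dots F}(q)=\frac{(-1)^n}{2\pi}\int_{\sigma(q)}\frac Ur\,\theta\,
\iota_A\cdots\iota_F\,\mu_\sigma+\int_{\cD(q)}W_{A\dots F}\,\theta\,\mu_{\cD},
\qquad W\in L^1 .
\end{equation}
Here $\cD(q)$ is the part of the initial cone in the past of $q$, $\sigma(q)$ is
its edge, and $U$ is the square root of the van Vleck determinant. The data need
not vanish near the vertex, and convexity is replaced by the absence of cut
points on the two cones. Conversely, for every $\omega$ violating \eqref{cond},
Theorem \ref{sharp} gives a metric for which no such formula exists when $n=1$ or
$n=2$.

Under \eqref{cond} the function $U$ need not be differentiable, so the Hadamard
construction is not available. We extend $U$ by scalar waves instead, and pair
these with $\phi$ through a stress-energy tensor. The square root in \eqref{cond}
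comes from a logarithmic interpolation between two energies, as in the inequality
of Brezis and Gallouet \cite{BG}. The remainder is controlled by an energy
estimate whose flux through the cone contains only the null datum. It uses
tensors of Bel--Robinson type \cite{Se} and a weight like Alinhac's ghost weight
\cite{A}.

The first part describes the geometry of the two cones and the analytic tools.
The second contains the energy estimates and the third derives the formula. The
fourth constructs the counterexample.

\medskip\noindent\textbf{Notations and conventions.}
\begin{enumerate}
\item General framework:
\begin{itemize}
\item $\omega$: a continuous, increasing, concave function with $\omega(0)=0$;
\item $(M,g)$: a globally hyperbolic spin space-time of signature $(+,-,-,-)$,
with $g\in C^{2,\omega}_{\rm loc}$ and a smooth time function with timelike
gradient;
\item $\mu$: the volume form; $\Box=\nabla^a\nabla_a$; $V\cdot V'$: the scalar
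product;
\item $a\lesssim b$: $a\le Cb$, with $C$ independent of the field and locally
uniform in $q$.
\end{itemize}
\item Null structure, for $q$ in the chronological future of a fixed point $p_0$:
\begin{itemize}
\item $\cJ^\pm$: closed causal future and past; $\cV=\cJ^+(p_0)\cap\cJ^-(q)$;
\item $\cD=\cV\cap\partial\cJ^+(p_0)$, $\cS=\cV\cap\partial\cJ^-(q)$,
$\sigma=\cD\cap\cS$;
\item $\Gamma_0$, $\Gamma_q$: squared geodesic distances from $p_0$ and $q$;
\item $\mu_\sigma$: area form of $\sigma$; $\mu_{\Gamma_q}=\delta(\Gamma_q)\mu$:
Leray measure on $\cS$.
\end{itemize}
\item Spinors, with the conventions of \cite{PR}:
\begin{itemize}
\item $(o,\iota)$: a spin frame, $o_A\iota^A=1$; $l=o\bar o$,
$\lb=\iota\bar\iota$, $m=o\bar\iota$;
\item $\kappa,\epsilon,\rho$: the usual spin coefficients;
\item $\phi_j$: the contraction of $\phi$ with $j$ copies of $\iota$ and $n-j$
copies of $o$, read as $0$ if $j>n$. Always $n\ge1$.
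\end{itemize}
\end{enumerate}

\section{Geometric and analytic preliminaries}

Condition \eqref{cond} is assumed in the first three sections.

\subsection{Geometric data on the two cones}

\begin{definition}
The point $q$ is regular if $\exp_{p_0}$ is a diffeomorphism from a star-shaped
open set onto a neighbourhood of $\cD$, in which $\cJ^+(p_0)$ is the image of the
closed future cone, and if the same holds for $\exp_q$, $\cS$ and the past.
\end{definition}

This only concerns the boundary of $\cV$, and it holds in any globally
hyperbolic, geodesically convex domain. From now on $q$ ranges over an open set
$\Omega$ of regular points.

The geodesic flow and the radial parallel transport are $C^{1,\omega}$. By the
Gauss lemma, so are
\[
K=\tfrac12\nabla\Gamma_0,\qquad S=-\tfrac12\nabla\Gamma_q .
\]
These fields are independent on $\sigma$, since otherwise a generator of $\cD$
would continue to $q$. Hence $\sigma$ is a spacelike sphere, met once by each
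generator of either cone. We extend $K$ and $S$ to $\cV$ so that they are future
timelike off $\cD$ and off $\cS$ respectively. Let $v$ be a nondecreasing
function of $\Gamma_0$, equal to $\Gamma_0$ near $\cD$ and constant outside a
small neighbourhood of $\cD$. Define $u$ in the same way from $\Gamma_q$ and
$\cS$.

\paragraph{The conformal picture.}
Let $t_0$ be a smooth time function which vanishes at $p_0$ and has unit gradient
there. Put
\[
t=\frac{t_0}{t_0+u/u(p_0)},\qquad \tau=\log t,\qquad \hat g=t^{-2}g,\qquad
\beta=t^{-2}v .
\]
The gradient of $t$ is future causal. Its level sets are denoted by $\Sigma_t$,
so that $\Sigma_1=\cS$. Near $\sigma$, both $1-t$ and $\nabla t\cdot\nabla t$ are
comparable with $u$.

Cover $\cV\setminus\{p_0\}$ by finitely many charts and, near $p_0$, by dyadic
dilates of finitely many charts. In these, $\hat g$ and $\beta$ are bounded in
$C^{2,\omega}$ and $K$ in $C^{1,\omega}$. Let $\Cw$ be the space of bounded
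functions with modulus of continuity $O(\omega)$, uniformly in these charts. Let
$\Cw_K=\{c\in\Cw: Kc\in\Cw\}$.

\begin{lemma}\label{geom}
Near $\cD$, write $\nabla K=1+\varpi$. Then $\varpi K=0$ and
\begin{gather*}
\hat\varpi:=\tfrac12\mathcal L_K\hat g=\varpi+1-K\tau,\qquad \hat g(K,K)=\beta,\\
\hat\nabla\beta=2K-2\beta\hat\nabla\tau,\qquad
\hat\nabla_KK=(1-2K\tau)K+\beta\hat\nabla\tau .
\end{gather*}
The components of $t^{-2}\varpi$ and $t^{-1}\hat\varpi$ belong to $\Cw_K$. The
curvature of $\hat g$ differs from the constant curvature of the unit de Sitter
space by a tensor with components in $t\,\Cw$.
\end{lemma}
\begin{proof}
We have $\nabla_KK=K$, hence $\varpi K=0$ and
$\nabla_K\varpi+\varpi+\varpi^2=-R(\cdot,K)K$. Integrating this equation from the
vertex, where $\varpi=0$, gives the claim on $\varpi$. It follows that
$d(Kt-t)=O(t)$, which gives the claim on $1-K\tau$. The rest is the conformal
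transformation law. In particular, in an orthonormal frame the curvature of
$\hat g$ is $\nabla t\cdot\nabla t=1+O(t)$ times that of de Sitter space, plus
terms linear in $t\nabla^2t$ and $t^2R$.
\end{proof}

With time reversed, the same statements hold for $q$, $\cS$, $-S$ and any smooth
time function normalized at $q$. The corresponding space is denoted by $\Cw_S$.
Let $T$ be a future unit vector at $q$, extended by radial parallel transport,
and let $s=T\cdot S$. Then
\begin{equation}\label{s}
Ss=-s,\qquad \nabla s=-T+O(s^2).
\end{equation}
We extend $T$ and $s$ to $\cV$, with $T$ timelike and $s>0$ off $q$. The
amplitude $U$ is defined by
\begin{equation}\label{U}
2\nabla\Gamma_q\cdot\nabla U+(\Box\Gamma_q-8)U=0,\qquad U(q)=1 .
\end{equation}
By Lemma \ref{geom}, $U-1\in s^2\Cw_S$.

\paragraph{Newman--Penrose tetrad.}
In normal coordinates $(x^0,\vec x)$ at $p_0$, put $\alpha=\Gamma_0/(x^0)^2$ and
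$y=\vec x/|\vec x|$. For small $\alpha_0$, the functions $(\tau,\alpha,y)$ are
uniformly $C^{1,\omega}$ coordinates on a collar
\[
\cU=(-\infty,0]\times[0,\alpha_0]\times S^2
\]
of $\cD$ in $\cV$. There $K=(K\tau)\partial_\tau$, and $\log(\alpha/\beta)$ is
bounded in $C^{1,\omega}$. On $\cU$ choose a tetrad, normalized for $\hat g$,
with $l$ and $\lb$ in the plane of $K$ and $\nabla t$ and with
\[
K=l+\tfrac12\beta\lb .
\]
The vectors $m,\mb$ are tangent to the level sets of $t$ and $\beta$. The letters
$Y,Y'$ will stand for either of them. We take $o$ to be a positive multiple of a
parallel spinor along the generators of $\cD$. Lemma \ref{geom} gives, for the
spin coefficients of $\hat g$,
\begin{equation}\label{spin}
\begin{gathered}
\kappa=O(\beta),\qquad \hat g(\hat\nabla_Yl,Y')=\hat\varpi(Y,Y')+O(\beta),\\
\rho\in t\,\Cw\quad\text{and}\quad\epsilon+\tfrac12\in t\,\Cw\quad\text{on }\cD .
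\end{gathered}
\end{equation}

\begin{remark}
The spin frame exists only over patches of $S^2$. A partition of unity in $y$ is
understood. It commutes with $K$ and $\partial_\alpha$ and changes none of the
estimates.
\end{remark}

\subsection{Analytic requirements}

\paragraph{Solutions and their null data.}
A \emph{solution} is a field which is $H^1$ and satisfies \eqref{field} on a
neighbourhood of $\cV$. The spinor
$\chi_{H'HA\dots F}=\nabla_{HH'}\phi_{A\dots F}$ is then symmetric in its
unprimed indices. Also $\Box\phi=\mathcal R\phi$, where $\mathcal R$ is linear in
the curvature and acts on at most two indices at a time \cite{PR}. Each of the
divergences
\begin{equation}\label{divchi}
\nabla^{HG'}\chi_{H'HA\dots F},\qquad \nabla^{GH'}\chi_{H'HA\dots F}
\end{equation}
is a Kronecker delta times $\frac12\mathcal R\phi$, plus a commutator of
covariant derivatives, which acts on one index of $\phi$ at a time. Define
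symmetric tensors by
\begin{align*}
Q_0(V,\dots,V)&=\phi_{A\dots F}\bar\phi_{A'\dots F'}V^{AA'}\cdots V^{FF'},\\
Q(V,\dots,V)&=\chi_{G'HA\dots F}\bar\chi_{GH'A'\dots F'}V^{GG'}V^{HH'}V^{AA'}\cdots V^{FF'} .
\end{align*}
They are nonnegative on future causal vectors, and $\dv Q_0=0$. For a field which
is not a solution, $Q$ is formed with the symmetric part of $\chi$.

\begin{lemma}\label{approx}
A solution $\phi$ is the $H^1$ limit of $C^2$ fields $\phi^\nu$ such that
$\jmath^\nu=\nabla^{AA'}\phi^\nu_{A\dots F}\to0$ in $H^1$, and hence
$(\Box-\mathcal R)\phi^\nu\to0$ in $L^2$. The fluxes of $Q(\cdot,T,\dots,T)$ for
$\phi^\nu-\phi$ through the level sets of $t$, $u$ and $v$ tend to zero
uniformly. The same holds for a scalar $Z\in H^1$ with $\Box Z\in L^2$ and its
usual energy.
\end{lemma}
\begin{proof}
Mollify in charts and $C^2$ frames. The equation has $C^2$ principal coefficients
and $C^1$ lower order coefficients, so the convergence of $\jmath^\nu$, or of
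$\Box Z^\nu$, is Friedrichs' commutator lemma. The divergence theorem, applied
after a cutoff, bounds the fluxes of a $C^2$ field by
$\|\phi\|_{H^1}^2+\|\jmath\|_{H^1}^2$, or by
$\|Z\|_{H^1}^2+\|\Box Z\|_{L^2}^2$. Apply this to differences.
\end{proof}

These fluxes control the tangential derivatives. The lemma justifies the
integrations by parts of Section 2.

To define the null datum, take $o$ parallel for $g$ along the generators of
$\cD$, with $l\,t_0=1$ at the vertex. Let $r_0$ be the affine parameter and
$a\,dy$ the area element, so that $a\sim r_0^2$ and
$\rho=-\frac12\partial_{r_0}\log a$. Put $\mu_{\cD}=a\,dr_0\,dy$ and
\[
\theta=\nabla_l\phi_0-(n+1)\rho\phi_0,\qquad \|\theta\|^2=\int_{\cD}|\theta|^2\mu_{\cD}.
\]
For a solution, $\nabla_l\phi_0\in L^2(\mu_\cD)$. Hence
$\phi_0=a^{-(n+1)/2}\int_0^{r_0}a^{(n+1)/2}\theta$, and Hardy's inequality gives
\begin{equation}\label{datum}
\int_{\cD}\big(|\nabla_l\phi_0|^2+r_0^{-2}|\phi_0|^2\big)\mu_{\cD}
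+\int_{S^2}\sup_{r_0}\big(r_0|\phi_0|^2\big)\,dy\lesssim\|\theta\|^2 .
\end{equation}

\paragraph{A weight and a regularization.}
For $j\ge0$ let $\delta_j=2^{-2^j}$, $\omega_j=\omega(\delta_j)$ and
$\eps_j=\delta_j^{32}$. Condition \eqref{cond} means that
$\sum2^{j/2}\omega_j<\infty$. Therefore
\[
w(x)=\sum_{j\ge0}\frac{2^{-j/2}\omega_j}{x+\eps_j}
\]
is integrable at $0$. It is decreasing, $xw(x)\to0$ as $x\to0$, and
$|xw'|\le w$. Since $\delta_j\lesssim\omega_j\lesssim2^{-j/2}$,
\begin{equation}\label{w}
xw(x)\ge\tfrac12\,2^{-j/2}\omega_j\gtrsim\omega_j^2+x^{1/2}
\qquad(\eps_j\le x\le\eps_{j-1}).
\end{equation}
For $c\in\Cw$, let $c_j$ be its mollification at scale $\delta_j$ in the charts
above. Then
\begin{equation}\label{moll}
|c_j-c|\lesssim\omega_j,\qquad|\partial^kc_j|\lesssim\delta_j^{-k},\qquad
|Kc_j-Kc|\lesssim\omega_j\ \text{ if }c\in\Cw_K .
\end{equation}
The last bound holds because the commutator of a Lipschitz vector field with a
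mollifier has a kernel bounded in $L^1$ and annihilates constants.

\begin{lemma}\label{flat}
For $c\in\Cw$ there is a function $c^\flat$, of class $C^2$ where $\beta>0$, such
that, with $w=w(\beta)$,
\[
|c-c^\flat|^2\lesssim\beta w,\qquad|dc^\flat|\lesssim w,\qquad|Vc^\flat|^2\lesssim w
\]
for every bounded vector field $V$ with $V\beta=O(\beta)$. If $c\in\Cw_K$, then
also
\[
|Kc-Kc^\flat|^2\lesssim\beta w,\qquad
|\hat\Box c^\flat|+|\hat g(dc^\flat,dc^\flat)|\lesssim w .
\]
\end{lemma}
\begin{proof}
Let $\zeta_j(x)$ be a fixed smooth function of $\log x/\log\eps_j$, equal to $1$
for $x\le\eps_j$ and to $0$ for $x\ge\eps_{j-1}$. Then
$|x^k\zeta_j^{(k)}|\lesssim2^{-j}$ for $k=1,2$. Put
$c^\flat=c_1+\sum_{j\ge1}\zeta_j(\beta)(c_{j+1}-c_j)$. Where
$\eps_j\le\beta\le\eps_{j-1}$, this equals $c_j+\zeta_j(c_{j+1}-c_j)$, and the
derivatives of order $k$ of $c_j$ and $c_{j+1}$ are $O(\beta^{-k/8})$. The bounds
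on $c^\flat$ and its first derivatives follow from \eqref{w} and \eqref{moll}.
If $c\in\Cw_K$, Lemma \ref{geom} gives $\hat g(d\beta,d\beta)=O(\beta)$,
$\hat g(d\beta,dc_j)=O(1)$ and $\hat g(d\beta,d(c_{j+1}-c_j))=O(\omega_j)$. In
the last two expressions of the statement, the terms in which $\zeta_j$ is
differentiated are therefore $O(2^{-j}\omega_j/\beta)=O(w)$.
\end{proof}

\section{Energy estimates on a light cone}

\subsection{Scalar waves with rough characteristic data}

For one-forms $\vartheta$ and $F$ put
\[
\bT[\vartheta,F]_{ab}=\vartheta_aF_b+\vartheta_bF_a-g_{ab}\,\vartheta\cdot F,
\qquad |\vartheta|_S^2=s^{-1}\bT[\vartheta,\vartheta](S,T).
\]
Up to constants, $|\vartheta|_S^2$ is $us^{-2}|\vartheta|^2$ plus the squared
norm of $\vartheta$ modulo $S$.

\begin{proposition}\label{scalar}
Let $z\in s\,\Cw_S$ be real. There is a sequence of $H^1$ functions $Z$, with
$\Box Z\in L^2$ near $\cV$ and $\Box Z=0$ in $\cV$, such that $Z\to z$ and
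$SZ\to Sz$ uniformly on $\cS$, and such that along the sequence
\begin{equation}\label{Z}
\int_{\cV}\Big(|dZ|_S^2+\frac{|dZ|^2}{w(u)}\Big)\frac\mu s
+\sup_{c\ge0}\int_{\{v=c\}}\frac{|lZ|^2}{w(u)}\lesssim1 .
\end{equation}
The last integral is restricted to a fixed neighbourhood of $\sigma$.
\end{proposition}
\begin{proof}
In this proof we use the conformal picture at $q$. Thus $K=-S$, $t$ is a smooth
time function increasing to the past with $t(q)=0$ and $\nabla t(q)=-T$, and
$\beta=u/t^2$.

Write $z=tc$, and put $z_0=tc_1$ and $z_j=t(c_{j+1}-c_j)$ for $j\ge1$. After a
cutoff, conical at $q$, these are $H^2$ functions. Let $Z_j$ be $z_j$ minus the
advanced solution with source $1_{\cJ^-(q)}\Box z_j$. This advanced solution is
$H^1$ and supported in $\cJ^-(q)$. Hence $Z_j=z_j$ on $\cS$ and $\Box Z_j=0$ in
$\cV$. The usual energy inequality bounds the energy on $\Sigma_t$ by
$C\delta_{j+1}^{-2}t^3$, and gives
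\begin{equation}\label{E0}
\int_{\cV}|dZ_j|^2\frac\mu s+\sup_c\int_{\{v=c\}}|lZ_j|^2\lesssim\delta_{j+1}^{-2}.
\end{equation}
We claim that, since $|z_j|+|Sz_j|\lesssim s\,\omega_j$,
\begin{equation}\label{E1}
\int_{\cV}|dZ_j|_S^2\frac{\mu}{s^2}+\sup_c\int_{\{v=c\}}u|lZ_j|^2\lesssim\omega_j^2 .
\end{equation}

Near $\cS$ we have $\log(tU/s)=tc'$ with $c'\in\Cw_S$. By \eqref{s} and
\eqref{U},
\[
K(tc')=b:=K\tau-1-\tfrac12\tr\varpi .
\]
Extend $c'$ by a cutoff, and put $\psi=tc'^\flat$ and $f=te^{-\psi}Z_j$. We now
compute with $\hat g$. Since $\Box(tZ_j)=-(2+O(t))tZ_j$, Lemma \ref{flat} gives
\[
e^{-2\psi}\dv(e^{2\psi}\nabla f)=-(2+O(tw))f,\qquad
|b-K\psi|^2\lesssim t^2\beta w .
\]
Consider the current
\[
J=e^{2\psi}\big((Kf)\nabla f-\tfrac12(\nabla f\cdot\nabla f)K+(1+tw)f^2K\big).
\]
We have $\dv K=O(t)$, $K\psi=O(t)$ and $K(tw)=(1+O(t))tw$. So, near $\cS$,
\begin{align*}
e^{-2\psi}\dv J={}&(b-K\psi)\nabla f\cdot\nabla f+\varpi(\nabla f,\nabla f)
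+O(tw)fKf\\&+twf^2+O(t)(1+tw)f^2 .
\end{align*}
The density $J\cdot\nabla\tau$ controls $(1+tw)f^2$, $\beta|df|^2$ and the
squared norm of $df$ modulo $K$. Also $J\cdot K\gtrsim(Kf)^2$. As $\varpi K=0$,
the second term is $O(t)\,J\cdot\nabla\tau$. In the first,
$|\nabla f\cdot\nabla f|\lesssim|Kf||df|+J\cdot\nabla\tau$. Thus, for any
$\eta>0$,
\[
\dv J\le(1+C_\eta t)\,J\cdot\nabla\tau+\eta w\,J\cdot K .
\]
Away from $\cS$, simply $\dv J\lesssim J\cdot\nabla\tau$. Choose $\eta$ with
$4\eta\beta w\le1$, then $A$ large, and let
$\Lambda=t^{-2}\exp(-At-\eta\int_0^\beta w)$. The formula for $\nabla\beta$ gives
$\dv(\Lambda J)\le-\frac12\Lambda J\cdot\nabla\tau$. Integrate over
$\{v\ge c\}$. The vertex does not contribute, by the $O(t^3)$ energy bound. The
flux through $\cS$ is $\lesssim\int t^{-2}(Kf)^2d\tau\,dy\lesssim\omega_j^2$. On
returning from $f$ to $Z_j$, the terms $f\,d\psi$ are controlled by $twf^2$, by
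Lemma \ref{flat}. This proves \eqref{E1}.

Take for $Z$ the partial sums of $\sum Z_j$. The first term of \eqref{Z} is
bounded because $\sum\omega_j<\infty$. By the Cauchy--Schwarz inequality,
\[
\frac{|dZ|^2}{w(u)}\le\sum_j\frac{2^{j/2}}{\omega_j}(u+\eps_j)|dZ_j|^2,
\]
and likewise for $lZ$. Since $\eps_j\delta_{j+1}^{-2}\lesssim\omega_j^2$,
estimates \eqref{E0} and \eqref{E1} bound the other two terms by
$C\sum2^{j/2}\omega_j$.
\end{proof}

\subsection{Control of a field of spin $\frac n2$ by its null datum}

In this subsection the metric is $\hat g$, the field is $t\phi$, which is a
solution for $\hat g$, and hats are omitted. Put
\[
\mathcal Q(V,\dots,V)=Q(V,\dots,V)+\frac{(n+1)(n+4)}4\,(V\cdot V)\,Q_0(V,\dots,V),
\]
and $J=\mathcal Q(\cdot,K,\dots,K)$. Let $E(t)$ be the flux of $J$ through
$\Sigma_t$, and let $\cE(t)=\int_0^tE(t')^{1/2}dt'/t'$. Lemma \ref{approx} and
scaling give $E(t)=O(t^{n+1})$. For the same reason, the integrals below converge
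at $t=0$ and no boundary term arises there.

\subsubsection{The current}

On $\cU$, let $\chi_{ji}$ be the component of $\chi$ with $j$ factors $\iota$ and
$i$ factors $\bar\iota$. We say that $\chi_{ji}$ has \emph{order} $j+i$ and that
$\phi_j$ has order $j$. Put
\[
e=|\phi_0|^2+\sum_{k\ge1}\ \sum_{a\text{ of order }k}\beta^{k-1}|a|^2 .
\]
Outside $\cU$, put $e=|\phi|^2+|\chi|^2$ and read $\chi_{00}$ as $0$. For
$V=l+b\lb$,
\[
Q(V,\dots,V)=\sum\tbinom{n+1}jb^{j+i}|\chi_{ji}|^2,\qquad
Q_0(V,\dots,V)=\sum\tbinom njb^j|\phi_j|^2 .
\]
Hence $J\cdot K\ge|\chi_{00}|^2$, with equality on $\cD$. Differentiating in $b$,
we see that $J\cdot\lb$ controls the terms of $e$ involving $\chi$, as well as
the $\beta^j|\phi_j|^2$. For $j\ge1$, Hardy's inequality gives
$\int\alpha^{j-1}|\phi_j|^2d\alpha\lesssim
\int\alpha^{j+1}(|\partial_\alpha\phi_j|^2+|\phi_j|^2)d\alpha$. The derivative
$\partial_\alpha\phi_j$ involves components of $\chi$ of order at most $j+2$ and
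of $\phi$ of order at most $j+1$. Therefore
\begin{equation}\label{slice}
\int_{\Sigma_t\cap\cU}\big(e+(\lb\tau)|\chi_{00}|^2\big)d\alpha\,dy\lesssim E(t).
\end{equation}
The components of order two just fail to be integrable in $\alpha$ by
\eqref{slice}. They need a separate treatment.

\begin{definition}
A critical expression is a sum $\xi=c\,\chi_{20}+c'\chi_{11}+c''\phi_2$ on $\cU$,
with $c,c'\in\Cw_K$ and $c''\in\Cw$.
\end{definition}

\begin{lemma}\label{divJ}
Put $\chi_m=\chi_{01}$ and $\chi_{\mb}=\chi_{10}$. There are critical expressions
$\xi$, $\xi_m$, $\xi_{\mb}$ such that
\begin{gather}
\dv J=t\operatorname{Re}(\xi\bar\chi_{00})+O(t)\big(e+|\chi_{00}|^2\big),\label{bulk}\\
Y\chi_{00}-l\chi_Y=O(e^{1/2}+|\chi_{00}|),\qquad
\lb\chi_{00}-Y\chi_{\overline Y}=\xi_Y+O(e^{1/2}+|\chi_{00}|).\label{eqchi}
\end{gather}
\end{lemma}
\begin{proof}
In de Sitter space $\Box\phi=-(n+2)\phi$. By invariance and contraction, the two
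spinors \eqref{divchi} are then
$-\frac{n+2}2\delta^{G'}_{H'}\phi_{A\dots F}$ and
$-(n+1)\delta^G_{(H}\phi_{A\dots F)}$. It follows that
\[
(\dv Q)(V,\dots,V)=-\frac{(n+1)(n+4)}{2(n+2)}\,(\nabla_VQ_0)(V,\dots,V).
\]
The symmetric tensor defined by $(V\cdot V)Q_0$ has divergence
$\frac2{n+2}\nabla_VQ_0$. So the constant curvature cancels in $\dv\mathcal Q$.
What remains is linear in the curvature difference of Lemma \ref{geom}. By the
description of \eqref{divchi}, $(\dv\mathcal Q)(K,\dots,K)$ is the real part of a
sum of terms $tc\beta^k\phi_j\bar\chi_{j'i}$ with $c\in\Cw$, in which
$(j,j'+i)$ is bounded by $(k+1,k+1)$ or by $(k+2,k)$. All of these are
$O(t)(e+|\chi_{00}|^2)$, except $tc\,\phi_2\bar\chi_{00}$.

The other part of $\dv J$ is $(n+1)\mathcal Q(\hat\varpi,K,\dots,K)$. In $Q$, an
argument $\lb$ raises the order of both factors by one, and an argument $Y$ raises
the order of one factor. Since $\varpi K=0$, the coefficients of $\lb\otimes Y$
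and $\lb\otimes\lb$ in $\hat\varpi$ are $O(t\beta)$ and $O(t\beta^2)$. Each term
is therefore $O(t)\beta^k$ times a product of total order at most $2k+2$. It is
$O(te)$ if both orders are positive. If one factor is $\chi_{00}$, the other has
order at most two. This gives the terms of $\xi$ in $\chi_{20}$ and $\chi_{11}$,
whose coefficients are components of $\hat\varpi/t$. The terms coming from $Q_0$
are $O(t)\beta^k\phi_j\bar\phi_{j'}$ with $j,j'\le k+1$, hence $O(te)$.

Equations \eqref{eqchi} are components of \eqref{divchi}. In the first, the
curvature multiplies only $\phi_0$ and $\phi_1$, and components of order two
occur only with the factor $\kappa$ or $\bar\kappa$, which is $O(\beta)$. In the
second, the curvature multiplies $\phi_0,\phi_1,\phi_2$, and the coefficients of
$\chi_{20}$ and $\chi_{11}$ are multiples of the $Y'\cdot\nabla_Yl$. We conclude
with \eqref{spin}.
\end{proof}

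\subsubsection{The critical terms}

On $\Sigma_t\cap\cU$, let $\|\cdot\|$ be the norm of $L^2(d\alpha\,dy)$, and let
$\|\cdot\|_\partial$ be the $L^2$ norm on $\{\alpha=0\}$. For functions $\Theta$
vanishing at $\alpha=\alpha_0$, put
\[
\|\Theta\|_1^2=\|w^{1/2}\Theta\|^2+\|\partial_y\Theta\|^2+\|\alpha^{1/2}\partial_\alpha\Theta\|^2 .
\]
Let $\|\cdot\|_{-1}$ be the dual norm, and let
$[h]=\|h\|_{-1}+\|\alpha^{1/2}h\|$. Note that
$[h]\lesssim\|w^{-1/2}h\|\lesssim\|h\|$.

\begin{lemma}\label{negative}
For $c\in\Cw$ we have $[ch]\lesssim[h]$. For every critical expression $\xi$,
\[
[\xi]\lesssim E^{1/2}+\cE,\qquad\text{and}\qquad\|\phi_1\|+\|\alpha\phi_2\|\lesssim\cE .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{flat}, $\|c^\flat\Theta\|_1\lesssim\|\Theta\|_1$ and
$\|w^{-1/2}(c-c^\flat)h\|\lesssim\|\alpha^{1/2}h\|$. This gives the first claim.
The last follows by integration, since $K\phi_1$ and $\alpha K\phi_2$ are
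$O(e^{1/2})$.

By the symmetry of $\chi$,
\begin{equation}\label{reduce}
\chi_{20}=\mb\phi_1+c\phi_2+O(e^{1/2}),\qquad\chi_{11}=m\phi_1+c'\phi_2+O(e^{1/2}),
\end{equation}
with $c,c'\in\Cw$. The field $Y$ is $C^1$, tangent to $\Sigma_t$, and
$Y\alpha=O(\alpha)$. Integration by parts for the geometric measure, whose
density is in $\Cw$, gives $[Y\phi_1]\lesssim E^{1/2}$.

It remains to bound $\|\phi_2\|_{-1}$, so let $n\ge2$. One component of
\eqref{field} reads
\[
l\phi_2=\mb\phi_1+\big((n-4)\epsilon+(n-1)\rho\big)\phi_2+O(e^{1/2}).
\]
Now $K-l=\alpha\partial_\alpha+O(\alpha^2)\partial_\alpha+O(\alpha)\partial_\tau
+O(\alpha)\partial_y$, and so
\[
l\phi_2=K\phi_2+\phi_2-\partial_\alpha(\alpha\phi_2)+O(e^{1/2}),\qquad
[\partial_\alpha(\alpha\phi_2)]\lesssim E^{1/2}.
\]
Since $\omega(\alpha)^2\lesssim\alpha w$, we may replace $\epsilon$ and $\rho$ by
their values \eqref{spin} at $\alpha=0$. We obtain
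\[
\partial_\tau\phi_2+\big(\tfrac n2-1+tc\big)\phi_2=h,\qquad c\in\Cw,\quad[h]\lesssim E^{1/2}.
\]
As $\frac n2-1\ge0$ and $\|\phi_2\|\to0$ when $t\to0$, Gronwall's lemma gives
$\|\phi_2\|_{-1}\lesssim\cE$.
\end{proof}

\begin{lemma}\label{critical}
Let $G,G_m,G_{\mb}$ be functions on $\cU$. Put $h_Y=YG-lG_Y$, and
$h=\lb G-YG_{\overline Y}$ for one choice of $Y$. Let
\[
\mathcal N=\|w^{1/2}G\|+\|G\|_\partial+[h]+\sum_Y\big(\|G_Y\|+\|h_Y\|\big),\qquad
\mathcal N_0=\|(\lb\tau)G\|+\sum_Y\|G_Y\| ,
\]
and assume that $\mathcal N_0$ is bounded as $t\to0$. For every critical
expression $\xi$,
\[
\Big|\int_{\cU\cap\{t\le t_1\}}\xi G\,\mu\Big|\lesssim
\int_0^{t_1}(E^{1/2}+\cE)\,\mathcal N\,\frac{dt}t+\cE(t_1)\mathcal N_0(t_1).
\]
\end{lemma}
\begin{proof}
Terms $O(e^{1/2})$ in $\xi$ satisfy the bound trivially. So we may assume that
the coefficients vanish near $\alpha=\alpha_0$. By \eqref{reduce} there are two
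cases.

Let $\xi=c\,Y\phi_1$ with $c\in\Cw_K$. Replacing $c$ by $c^\flat$ costs
$\|\alpha^{1/2}Y\phi_1\|\,\|w^{1/2}G\|$ on each slice. Next,
\begin{align*}
c^\flat(Y\phi_1)G={}&\dv\big(c^\flat\phi_1(GY-G_Yl)\big)+c^\flat(l\phi_1)G_Y-c^\flat\phi_1h_Y\\
&-\phi_1G\dv(c^\flat Y)+\phi_1G_Y\dv(c^\flat l).
\end{align*}
Here $\phi_1$ and $l\phi_1$ are $O(e^{1/2})$, $\dv(c^\flat Y)=O(w^{1/2})$ and
$\dv(c^\flat l)=O(1)$. The first term has no flux through $\cD$, and its flux
through $\Sigma_{t_1}$ is $O(\|\phi_1\|\,\|G_Y\|)$. This settles the first case.

Let $\xi=c\,\phi_2$ with $c\in\Cw$, and put
$\Phi=-\int_\alpha^{\alpha_0}\phi_2\,d\alpha'$. Hardy's inequality gives
\[
\|\Phi\|\lesssim\|\alpha\phi_2\|\lesssim\cE,\qquad
\|\partial_y\Phi\|+\|\partial_\tau\Phi\|\lesssim
\|\alpha\partial_y\phi_2\|+\|\alpha\partial_\tau\phi_2\|\lesssim E^{1/2}.
\]
Moreover,
\[
\|\Phi\|_\partial^2+\|w(\alpha)^{1/2}\Phi\|^2
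=-2\operatorname{Re}\int\Big(1+\int_0^\alpha w\Big)\phi_2\bar\Phi\,d\alpha\,dy
\lesssim\|\phi_2\|_{-1}\|\Phi\|_1 .
\]
Hence $\|\Phi\|_1+\|\Phi\|_\partial\lesssim E^{1/2}+\cE$. With $c'=c/\lb\alpha$,
we have $c\phi_2=c'\lb\Phi+O(|\partial_y\Phi|+|\partial_\tau\Phi|)$. We replace
$c'$ by $c'^\flat$ as before, and write
\[
c'^\flat(\lb\Phi)G=\dv\big(c'^\flat\Phi(G\lb-G_{\overline Y}Y)\big)
-\Phi G\dv(c'^\flat\lb)+G_{\overline Y}\dv(c'^\flat\Phi Y)-c'^\flat\Phi h .
\]
Since $\dv(c'^\flat\lb)=O(w)$, the last three terms contribute
$O(\|\Phi\|_1\mathcal N)$ on each slice. The fluxes of the first term are bounded
by $\int\|\Phi\|_\partial\|G\|_\partial\,d\tau$ on $\cD$ and by
$\|\Phi\|\mathcal N_0$ on $\Sigma_{t_1}$.
\end{proof}

\subsubsection{The estimate}

\begin{proposition}\label{energy}
Every solution satisfies
\[
\sup_{0<t\le1}\frac{E(t)}t+\int_{\cV}\big(e+|\chi_{00}|^2\big)\mu\lesssim\|\theta\|^2 .
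\]
\end{proposition}
\begin{proof}
Let $M(t)=\sup_{t'\le t}E(t')/t'$, so that $E+\cE^2\lesssim tM$. Let
$\Lambda=\exp(-At_0-\eta\int_0^\beta w)$, with $4\eta\beta w\le1$. Integrate
$\dv(t^{-1}\Lambda J)$ over $\{t\le t_1\}$. By \eqref{datum}, the flux through
$\cD$ is
\[
\lesssim\int t^{-1}\|\chi_{00}\|^2_\partial\,d\tau\lesssim\|\theta\|^2 .
\]
The derivative of the weight has the favourable sign. It controls
$t^{-1}\Lambda\,(A\,J\cdot\nabla t_0+\eta w|\chi_{00}|^2)$. Fix $A$ so large that
this absorbs the term $O(t)|\chi_{00}|^2$ of \eqref{bulk}, and the term $O(te)$
outside $\cU$. Inside $\cU$, the term $O(te)$ contributes
$O(\int_0^{t_1}M\,dt)$, by \eqref{slice}.

For the critical term, apply Lemma \ref{critical} with
$G=\Lambda\bar\chi_{00}$ and $G_Y=\Lambda\overline{\chi_{\overline Y}}$. We have
$|l\Lambda|+|Y\Lambda|\lesssim1$ and $|\lb\Lambda|\lesssim w$. So \eqref{eqchi}
and Lemma \ref{negative} give
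\[
\mathcal N\lesssim(tM)^{1/2}+\|w^{1/2}\chi_{00}\|+\|\chi_{00}\|_\partial,\qquad
\mathcal N_0\lesssim E^{1/2}.
\]
By Young's inequality, the terms $\|w^{1/2}\chi_{00}\|$ and $E(t_1)^{1/2}$ can be
absorbed. Since $\cE(t_1)^2\lesssim\int_0^{t_1}t^{-1/2}M\,dt$, we obtain
\[
\frac{E(t_1)}{t_1}+\int_{\{t\le t_1\}}\big(e+|\chi_{00}|^2\big)\mu
\lesssim\|\theta\|^2+\int_0^{t_1}t^{-1/2}M\,dt .
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{remark}\label{back}
Near $\sigma$, the components $\chi_{ji}$ for $g$ and for $\hat g$ differ by a
positive $C^{2,\omega}$ factor and by multiples of $\phi_j$ and $\phi_{j-1}$.
Hence \eqref{eqchi}, the critical expressions and the estimates above can be used
there for $g$.
\end{remark}

\section{Derivation of the integral formula for spin $\frac n2$}

We return to the metric $g$. On $\sigma$, complete $o$ to a spin frame such that
$S=r\lb$ with $r>0$. Thus $r$ is the affine distance to $q$. Transport $\iota$ to
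$q$ along the generator of $\cS$, and define Penrose's integral
\[
\cP_q\theta=\frac{(-1)^n}{2\pi}\int_{\sigma}\frac Ur\,\theta\,\iota_A\cdots\iota_F\,\mu_\sigma .
\]
Let $d_q$ be the affine distance to $\sigma$ along the generators of the initial
cone, counted positively on $\cD$. It is comparable with $u$ there. Put
\[
\|\theta\|_q^2=\int_{\cD}w(d_q)|\theta|^2\mu_{\cD}.
\]

\subsection{Representation formula}

\begin{proposition}\label{remainder}
For every solution and almost every $q\in\Omega$,
\begin{equation}\label{ineq}
|\phi(q)-\cP_q\theta|\lesssim\|\theta\|_q .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the identity.} Near $\cS\setminus\{q\}$, let $\lambda^A$ be a
spinor, parallel along $S$, such that $S$ is a nonnegative combination of
$\lambda\bar\lambda$ and $T$. On $\sigma$ it is proportional to $\iota$. Near
$\sigma$ define the projection
$\Pi\phi=\phi_0\,\lambda_A\cdots\lambda_F/(\lambda_Bo^B)^n$. Let $\zeta$ be a
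cutoff equal to $0$ near $\sigma$ and to $1$ outside a slightly larger
neighbourhood. With $\mathsf P$ the radial parallel transport to $q$, put
\[
P=\mathsf P\big(\zeta+(1-\zeta)\Pi\big),\qquad
X=\zeta T+(1-\zeta)\frac{s\,l}{l\cdot S},\qquad k=\frac\zeta s .
\]
Multiply $X$ by a cutoff in $u$, so that its support meets a neighbourhood of
$\cD$ only where $\zeta=0$. The fields $P$ and $X$ are $C^{1,\omega}$. Near $\cS$
we have $X\cdot S=s$ and $P\lambda^{\otimes n}=\mathsf P\lambda^{\otimes n}$,
whence
\begin{equation}\label{cancel}
S\cdot\nabla_SX=0,\qquad(\nabla_SP)\lambda^{\otimes n}=0 .
\end{equation}

Let $Z$ be a term of the sequence given by Proposition \ref{scalar} for
$z=(U-\zeta)/s$. Let $H_\eps=H(u/\eps)$, where $H$ is smooth, vanishes on
$(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. For a $C^2$ field $\phi$ put
\[
\vartheta=d(H_\eps Z)+k\,dH_\eps,\qquad F=P\nabla\phi,\qquad V=\bT[\vartheta,F]X .
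\]
By the Leibniz rule,
\begin{equation}\label{identity}
\dv V=F(X)\dv\vartheta+d\vartheta(F,X)+\cB+\vartheta(X)P(\Box-\mathcal R)\phi,
\end{equation}
where
\[
\cB=\bT[\vartheta,F]_{ab}\nabla^aX^b
+\vartheta(X)\big(\nabla^aP\,\nabla_a\phi+P\mathcal R\phi\big)+dF(\vartheta,X).
\]
The form $dF$ is $\nabla P\wedge\nabla\phi$ plus a curvature term. So $\cB$ is
bilinear in $\vartheta$ and $(\phi,\nabla\phi)$, with bounded coefficients.

\emph{Step 2: the term $\cB$.} We show that, for a solution and uniformly along
the sequence $Z$,
\begin{equation}\label{B}
\limsup_{\eps\to0}\Big|\int_{\cV}\cB\,\mu\Big|\lesssim\|\theta\| .
\end{equation}
Put $|\phi|_S^2=|\phi|^2+s^{-1}Q(S,T,\dots,T)$. This controls
$us^{-2}|\nabla\phi|^2$ and the squared norm of $\nabla\phi$ modulo
$S\otimes\lambda^{\otimes n}$. On $\vartheta=S/s$, $\phi=0$,
$\nabla\phi=(S/s)\otimes\lambda^{\otimes n}$, the form $\cB$ is $O(us^{-2})$, by
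\eqref{cancel} and $S\cdot S=u$. Therefore
\begin{equation}\label{null}
|\cB|\lesssim|\vartheta|_S|\nabla\phi|+|\vartheta|\,|\phi|_S .
\end{equation}
On the part of the support of $X$ which is away from $\cD$, Proposition
\ref{energy} and the integrability of $w$ give
\begin{equation}\label{good}
\int\Big(|\nabla\phi|^2+\big(w(u)+\eps^{-1}1_{\{u\le\eps\}}\big)s|\phi|_S^2\Big)\mu
\lesssim\|\theta\|^2 .
\end{equation}
Write $\vartheta=H_\eps dZ+(Z+k)dH_\eps$. The contribution of the first term is
bounded by \eqref{Z}, \eqref{good} and the Cauchy--Schwarz inequality. Since
$|du|\lesssim s$ and $|du|_S\lesssim u^{1/2}$, the second contributes at most
$C\eps^{-1}\int_{\{u\le\eps\}}s|Z+k|\,|\phi|_S\,\mu$. This is bounded by
\eqref{good}, because the traces of $Z$ and $SZ$ on $\{u=c\}$ converge to their
traces on $\cS$, which are uniformly bounded.

Near $\sigma$, the form $\vartheta$ is closed. Put $G=\vartheta(l)$ and
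$G_Y=\vartheta(Y)$. Up to a $C^{1,\omega}$ factor with values in the spinors at
$q$, the vector $V$ equals
\[
2G\chi_{00}\lb+\sum_YG_Y\chi_{\overline Y}\,l
-\sum_Y\big(G_{\overline Y}\chi_{00}+G\chi_{\overline Y}\big)Y .
\]
No component of order two occurs here. Since $d\vartheta=0$,
\[
YG-lG_Y=O(|\vartheta|),\qquad\lb G-YG_{\overline Y}=\tfrac12\dv\vartheta+O(|\vartheta|).
\]
Take the divergence of $V$ and use \eqref{eqchi}. By \eqref{null}, the
coefficient of $G\chi_{00}$ in $\cB$ is $O(u^{1/2})$. We obtain
\[
\cB=\xi G+O\big(|\vartheta|e^{1/2}+|\vartheta|_S|\chi_{00}|\big),
\]
with $\xi$ critical. The remainder is bounded as above, by \eqref{slice} and
Proposition \ref{energy}. To $\xi G$ we apply Lemma \ref{critical} with $t_1=1$,
after a cutoff near $\sigma$. We have $\mathcal N_0(1)=0$ and
$|\dv\vartheta|\lesssim\eps^{-1}1_{\{u\le\eps\}}(|Z|+|SZ|)$. The part of
$\int\mathcal N\,dt$ due to $H_\eps dZ$ is bounded by \eqref{Z}. For instance,
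\[
\Big(\int\|w(v)^{1/2}lZ\|\,dt\Big)^2\lesssim\int w(1-t)\,dt\ \int\frac{w(v)|lZ|^2}{w(u)}\,\mu\lesssim1 .
\]
The other terms are $O(\eps^{-1})$ on an interval of length $O(\eps)$. As
$\eps\to0$, they are bounded by the traces of $Z$ and $SZ$ on $\cS$. Here we also
use that, for fixed $Z$, the traces of $Z$ on the spheres $\{t,v\text{ constant}\}$
converge uniformly in $v$ as $t\to1$, since its fluxes through $\{v=c\}$ are
bounded. This proves \eqref{B}.

For $\phi^\nu-\phi$, inequality \eqref{null} holds on the whole support of $X$,
with $|\jmath^\nu|$ added to $|\cdot|_S$. By Lemma \ref{approx}, \eqref{B}
therefore holds for $\phi^\nu$, up to an error which tends to $0$ as
$\nu\to\infty$.

\emph{Step 3: the main terms.} Integrate \eqref{identity} for $\phi^\nu$ and let
$\eps\to0$. On $\cD$ we have $V\cdot l=2\vartheta(X)F(l)$. On $\sigma$ we have
$Xu=-2s$ and $lu=-2r$. So the left side, which is
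$-\int_{\cD}V\cdot l\,\mu_{\cD}$, tends to
\begin{equation}\label{left}
2\int_\sigma\frac{s(Z+k)}rF(l)\,\mu_\sigma-2\int_{\cD}(XZ)F(l)\,\mu_{\cD}.
\end{equation}
Using $\nabla u\cdot\nabla u=4u$ and $u\delta'(u)=-\delta(u)$, we find that the
first two terms on the right tend to
\begin{equation}\label{right}
\int_{\cS}\big(F(X)\,\mathcal T(Z+k)+F(\Xi)\big)\mu_{\Gamma_q},
\end{equation}
where
\[
\mathcal T=2\nabla u\cdot\nabla+\Box u-4,\qquad
\Xi=(Xu)\nabla k-(\nabla u\cdot\nabla k)X-(Xk)\nabla u .
\]
Now let $Z$ run through its sequence. Then $Z+k\to U/s$ on $\cS$, and
$\mathcal T(Z+k)\to\mathcal T(U/s)=0$ uniformly, by \eqref{s} and \eqref{U}.

The field $\Xi$ is tangent to $\cS$ and vanishes near $\sigma$. By \eqref{s}, it
differs from $2\zeta s^{-2}S$ by a bounded field. In polar coordinates on $\cS$,
we have $S=-s\partial_s$ and $\mu_{\Gamma_q}=\frac s2(1+O(s^2))\,ds\,dy$. Hence,
up to terms bounded by the square root of the energy flux through $\cS$ away from
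$\sigma$,
\[
\int_{\cS}F(\Xi)\,\mu_{\Gamma_q}\simeq-\int\zeta\,\partial_s(P\phi^\nu)\,ds\,dy
\simeq4\pi\phi^\nu(q).
\]
These terms are $O(\|\theta\|)+o(1)$, by Proposition \ref{energy} and Lemma
\ref{approx}.

On $\sigma$, $F(l)=(-1)^n(\nabla_l\phi^\nu_0)\,\iota_A\cdots\iota_F$. By
\eqref{datum}, the first term of \eqref{left} tends to
$4\pi\cP_q\theta^\nu+O(\|\theta^\nu\|)$, where $\theta^\nu$ is formed with
$\phi^\nu$. The second is $O(\|\theta^\nu\|_q)$, by \eqref{Z} and \eqref{datum}.
The last term of \eqref{identity} is also estimated by \eqref{Z}. With
$h^\nu=(\Box-\mathcal R)\phi^\nu$, we have shown that
\[
|\phi^\nu(q)-\cP_q\theta^\nu|\lesssim\|\theta^\nu\|_q+o(1)
+\int_{\cS}|h^\nu|\,\mu_{\Gamma_q}+\Big(\int_{\cV}w(u)|h^\nu|^2\mu\Big)^{1/2}.
\]

\emph{Step 4: the limit $\nu\to\infty$.} We have $h^\nu\to0$ in $L^2$, and
$\theta^\nu\to\theta$ in $L^2(\mu_\cD)$. For fixed $p$, the kernels
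$\delta(\Gamma_q(p))$ and $w(\Gamma_q(p))$ have bounded mass in $q$. By Fubini's
theorem, the last two integrals, $\|\theta^\nu-\theta\|_q^2$ and
$\cP_q(\theta^\nu-\theta)$ tend to zero in $L^1_{\rm loc}$ as functions of $q$.
So does $\phi^\nu(q)-\phi(q)$. A subsequence converges almost everywhere, and
\eqref{ineq} follows.
\end{proof}

\subsection{Integral formula}

\begin{definition}
The point $q$ is ordinary for the solution $\phi$ if it is a Lebesgue point of
$\phi$ and of $q'\mapsto\cP_{q'}\theta$, and if
$\int_{\{|d_q|<\eps\}}|\theta|^2\mu_{\cD}=O(\eps)$. Values at $q$ are then
understood as Lebesgue values.
\end{definition}

If $\phi$ is continuous at $q$ and $\theta$ is continuous near $\sigma$, then $q$
is ordinary. For an arbitrary solution, almost every point is ordinary. Indeed,
$\int_{\cD(q)}|\theta|^2\mu_\cD$ is monotone along timelike curves, hence
differentiable almost everywhere on them, which gives the last condition.

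\begin{theorem}\label{main}
Let $g$ be of class $C^{2,\omega}$, with $\omega$ satisfying \eqref{cond}. Let
$n\ge1$ and $q\in\Omega$. There is a kernel $W$ on $\cD(q)$, independent of the
field, with
\[
\int_{\cD}|W|\,\mu_{\cD}+\int_{\cD}\frac{|W|^2}{w(d_q)}\,\mu_{\cD}\lesssim1,
\]
such that every solution for which $q$ is ordinary satisfies
\[
\phi_{A\dots F}(q)=\frac{(-1)^n}{2\pi}\int_{\sigma(q)}\frac Ur\,\theta\,
\iota_A\cdots\iota_F\,\mu_\sigma+\int_{\cD(q)}W_{A\dots F}\,\theta\,\mu_{\cD},
\]
where $\theta=\nabla_l\phi_0-(n+1)\rho\phi_0$. In particular,
\begin{equation}\label{sup}
|\phi(q)|\lesssim\sup_{\cD(q)}|\theta| .
\end{equation}
\end{theorem}
\begin{proof}
We first extend \eqref{ineq} to an ordinary point $q$, by averaging over the
points $q'$ of a ball of radius $h$ about $q$. The average of
$1_{\{d_{q'}>0\}}(d_{q'}+\eps_j)^{-1}$ is $O(2^j/h)$ where $|d_q|\le Ch$, is
$O((d_q+\eps_j)^{-1})$ where $d_q>Ch$, and vanishes elsewhere. Its integral
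against $|\theta|^2$ is therefore $O(2^j)$, uniformly in $h$. Since
$\sum2^{j/2}\omega_j<\infty$, dominated convergence in $j$ shows that the average
of $\|\theta\|_{q'}^2$ tends to $\|\theta\|_q^2$, which is finite. So
\eqref{ineq} holds at $q$.

The solutions for which $q$ is ordinary form a vector space. By \eqref{ineq}, the
map $\theta\mapsto\phi(q)-\cP_q\theta$ is well defined and bounded on a subspace
of $L^2(w(d_q)\mu_{\cD})$. Riesz's theorem represents it by a kernel $W$ with
$\int|W|^2/w(d_q)\lesssim1$. Since $w$ is integrable, so is $W$.
\end{proof}

\begin{remark}
A massless Dirac field is the sum of a Weyl field and a conjugate Weyl field, so
it is covered by the case $n=1$. In Minkowski space $U=1$, and Penrose's theorem
says that one can take $W=0$.
\end{remark}

\section{Optimality of the regularity assumption}

\begin{theorem}\label{sharp}
Suppose that the integral \eqref{cond} diverges, and let $n=1$ or $n=2$. There is
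a $C^{2,\omega}$ metric on $\R^4$, flat outside a compact set and arbitrarily
close to the Minkowski metric in $C^{2,\omega}$, with the following property. For
some $p_0$ and some $q$ in an open set of regular points, there are solutions
$\phi^N$, continuous at $q$, with smooth $\theta^N$, such that
\[
\sup_N\sup_{\cD(q)}|\theta^N|<\infty\qquad\text{and}\qquad|\phi^N(q)|\to\infty .
\]
Hence $\phi(q)$ is not the integral of $\theta$ against any finite measure.
\end{theorem}

We construct a pp-wave with a rough profile, compute a radiation field on it, and
make a conformal inversion. The notations of this section are independent of the
preceding ones.

\subsection{The metric}

For $j\ge1$ let $B_j=\{k:4^j\le k<2\cdot4^j\}$, $\lambda_k=4^k$ and
$\Lambda_j=4^{2\cdot4^j}$. Let $a_j$ be the minimum of $2^{-j}$ and
$\omega(1/\Lambda_j)-\omega(1/\Lambda_{j+1})$, replaced by $0$ if it is smaller
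than $4^{-j}$. The hypothesis gives $\sum2^j\omega(1/\Lambda_j)=\infty$. Summing
by parts, we get
\begin{equation}\label{aj}
\sum_j2^ja_j=\infty,\qquad
A_j:=\sum_{i\ge j}a_i\le\min\big(2^{1-j},\omega(1/\Lambda_j)\big).
\end{equation}
We use the bounded Riesz products of Salem and Zygmund \cite{SZ}. For small
$\delta>0$ put
\[
R_j(\xi)=\operatorname{Im}\prod_{k\in B_j}\big(1+i2^{-j}\cos\lambda_k\xi\big),\qquad
\varphi=\delta\sum_ja_jR_j .
\]
The polynomial $R_j$ has mean zero and degree less than $\Lambda_j$, and
$|R_j|\le2$. Its coefficient of $\cos\lambda_k\xi$ is $2^{-j}$ if $k\in B_j$, and
$0$ otherwise.

By Bernstein's inequality, the modulus of continuity of $\varphi$ at $h$ is
$\lesssim\delta\sum a_j\min(1,\Lambda_jh)$. By \eqref{aj}, the terms with
$\Lambda_jh\ge1$ have sum at most $\omega(h)$. The other nonzero terms increase
geometrically, and by concavity the last one is at most
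$\omega(1/\Lambda_j)\Lambda_jh\le\omega(h)$. So $\varphi$ has modulus
$O(\delta\omega)$.

Let $\varphi_1,\varphi_2$ be the successive primitives of $\varphi$ with mean
zero. Let $b\in C_0^\infty(1,2)$, to be chosen below. Define $\xi(v,x)$ and
functions $S$, $H$ of $(v,x)$ by
\[
x=\xi+b(v)\varphi_1(\xi),\qquad S=b'\big(\varphi_2+\tfrac12b\varphi_1^2\big),\qquad
H=-2S_v-S_x^2 .
\]
Then $S_x=b'\varphi_1$ and $H_x=-2b''\varphi_1$. The functions $H$ and $H_v$ are
also polynomials in $\varphi_1,\varphi_2$ and the derivatives of $b$. Hence $H$
is $O(\delta)$ in $C^{2,\omega}$. Consider
\[
g'=2\,du\,dv+H\,dv^2-dx^2-dy^2=2\,d\bar u\,dv-J^2d\xi^2-dy^2,
\]
where $\bar u=u-S$ and $J=1+b\varphi$.

\subsection{The fields}

Take $l=\partial_u$, $\lb=\partial_v-\frac12H\partial_u$ and
$m=(\partial_x+i\partial_y)/\sqrt2$. The only nonzero spin coefficient is $\nu$,
and $[\lb,\mb]=\nu l$. Equation \eqref{field} reads
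\[
l\phi_{j+1}=\mb\phi_j,\qquad\lb\phi_j-m\phi_{j+1}=j\nu\phi_{j-1}\qquad(0\le j<n).
\]
For $n\le2$, it is solved by $\phi_j=l^{n-j}\mb^jf$ whenever $\Box f=0$.

Choose $\vartheta\in C_0^\infty(-2,-1)$ with integral $1$, and
$\gamma\in C_0^\infty(\R)$ whose translates by $2\pi\mathbb Z$ have sum $1$. Let
$f$ solve $\Box f=0$ for $v\ge0$, vanish for $\bar u\le-1$, and satisfy
\begin{equation}\label{data}
\partial_u\phi_0=\partial_u^{n+1}f=\gamma(x)\gamma(y)\sum_{j\le N}\sum_{k\in B_j}
\vartheta(\lambda_k^2u)\cos\lambda_kx\qquad\text{on }v=0 .
\end{equation}
The terms have disjoint supports, so these data are bounded independently of $N$.
The metric is flat near $v=0$, so $f$ is smooth there and extends as a solution
slightly into $v<0$. The wave equation commutes with $\partial_u$ and
$\partial_y$. It can be differentiated twice in $x$, since $H$ is $C^2$ and
multiplies only $\partial_u^2f$. Energy estimates then show that $\phi$ is
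locally $H^1$, and that $\phi_0$ and $\partial_u\phi_0$ are continuous. In
$\{u\le1,\ 0\le v\le4\}$, the support of $f$ lies in a compact set independent of
$N$ and $\delta$.

\begin{lemma}\label{growth}
For a suitable $b$ and all small $\delta$, the numbers
$I^N=\iint\partial_u\phi_0|_{u=0,\,v=3}\,dx\,dy$ satisfy $|I^N|\to\infty$.
\end{lemma}
\begin{proof}
Integrate $\partial_u\phi_0$ in $y$ and periodize in $\xi$. Fix $k\in B_j$, and
put $z=\lambda_k^2\bar u$ and $D=\lambda_k^{-1}\partial_\xi$. The $k$-th term of
\eqref{data} contributes $2\pi I_k$, where $I_k=\int_0^{2\pi}\eta(0,3,\xi)\,d\xi$
and $\eta(z,v,\xi)$ solves
\begin{gather*}
L\eta:=2J\eta_{zv}+J_v\eta_z-D(J^{-1}D\eta)=0,\\
\eta|_{v=0}=\vartheta(z)\cos\lambda_k\xi,\qquad\eta|_{z=-2}=0 .
\end{gather*}
Split $\varphi=\varphi_-+\varphi_+$, where $\varphi_-$ contains the $R_i$ with
$i<j$. Then $|D\varphi_-|\lesssim2^{-k}$ and $|\varphi_+|\le2\delta A_j$. Put
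$\eps=\delta A_j+2^{-k}$.

For a small constant $c$, let $J_c=1+bc$, and let $p(z,v;c)$ be the smooth
solution of
\[
2J_cp_{zv}+(\partial_vJ_c)p_z+J_c^{-1}p=0,\qquad p|_{v=0}=\vartheta,\qquad p|_{z=-2}=0 .
\]
The difference $R=\eta-p(z,v;\varphi_-(\xi))\cos\lambda_k\xi$ has zero data. It
satisfies $LR=e_0+De_1$, where $e_0$, $e_1$, $\partial_ze_1$ and $\partial_ve_1$
are $O(\eps)$. Multiply by $e^{-C(z+v)}(R_z+R_v)$, with $C$ large, and integrate
by parts over $[-2,0]\times[0,3]\times[0,2\pi]$. This bounds $R_z$, $R_v$ and
$DR$ in $L^2$ by $O(\eps)$. So $R|_{z=0}$ is $O(\eps)$ in $L^2$.

Let $J_-=1+b\varphi_-$. Multiply $L\eta=0$ by $J_-^{-1/2}$ and integrate in $z$
and $\xi$:
\[
\frac d{dv}\int_{z=0}JJ_-^{-1/2}\eta\,d\xi
=\frac12\int_{z=0}b'\varphi_+J_-^{-3/2}\eta\,d\xi
-\frac12\iint J^{-1}D(J_-^{-1/2})\,D\eta\,dz\,d\xi .
\]
Integrating in $v$, we obtain
\[
I_k=\int_0^{2\pi}\varphi_+\,\Psi(\varphi_-)\cos\lambda_k\xi\,d\xi+O(\delta^2A_j^2+2^{-k}),
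\]
where $\Psi(c)=\frac12\int b'J_c^{-3/2}p(0,v;c)\,dv$. The function $p(0,v;0)$ is
entire in $v$ and does not depend on $b$. Its derivative at $v=0$ is $-\frac12$,
so it is not constant on $(1,2)$. We choose $b$ such that $\Psi(0)>0$.

Now sum over the $4^j$ indices $k\in B_j$. By the Cauchy--Schwarz and Bessel
inequalities, replacing $\Psi(\varphi_-)$ by $\Psi(0)$ costs $O(\delta^22^jA_j)$.
Also $4^jA_j^2\le2\cdot2^jA_j$, and
$\sum_{j\le N}2^jA_j\lesssim1+\sum_{j\le N}2^ja_j$. Consequently
\[
\frac{I^N}{2\pi}=\big(\pi\Psi(0)\delta+O(\delta^2)\big)\sum_{j\le N}2^ja_j+O(1),
\]
which tends to infinity by \eqref{aj}.
\end{proof}

\subsection{Passage to a finite cone}

\begin{proof}[Proof of Theorem \ref{sharp}]
Cut off $H$ outside a large fixed compact set. The fields remain solutions for
$u\le1$. Let $\mathbf x=(u-L,v+L,x,y)$, with $L$ so large that $\mathbf x$ is
spacelike on the support of $H$. Apply the flat inversion
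$\mathbf x\mapsto-\mathbf x/(\mathbf x\cdot\mathbf x)$ and the corresponding
conformal factor. This turns $g'$ into a metric $g$ on $\R^4$ which is flat
outside a compact set and $O(\delta)$-close to the flat metric in $C^{2,\omega}$.

The wedge $\{u<0<v\}$ becomes the interior of $\cV$, with
\[
p_0=\Big(-\frac1{2L},0,0,0\Big),\qquad q=\Big(0,\frac1{2L},0,0\Big).
\]
The planes $v=0$, $u=0$ and $v=3$ become, up to one generator each, the cones of
$p_0$, of $q$ and of a point $p_1$. For small $\delta$ the exponential maps are
$C^1$-close to the flat ones, so all points near $q$ are regular.

The hyperplane $u+v=0$ is mapped to itself, and it meets $\cV$ in a closed ball.
The transformed fields give $H^1$ Cauchy data near this ball, which satisfy the
constraints and vanish near the image of infinity. Their evolutions $\phi^N$ are
solutions on a neighbourhood of $\cV$. By \eqref{data}, the $\theta^N$ are smooth
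and uniformly bounded on $\cD$.

Between $p_1$ and the points near $q$ the metric is flat, and the datum $\theta$
on the cone of $p_1$ is continuous. By Penrose's flat formula \cite{P}, $\phi^N$
is continuous near $q$. In the original coordinates, the flat representation of
the scalar wave $\phi_0$ gives, for $v>3$,
\[
\phi_0(0,v,0,0)=\frac1{2\pi(v-3)}\iint
\partial_u\phi_0\Big(-\frac{x^2+y^2}{2(v-3)},3,x,y\Big)dx\,dy .
\]
So $v\phi_0(0,v,0,0)\to I^N/2\pi$ as $v\to\infty$. This null line ends at $q$,
and the conformal factor on it is asymptotic to a constant times $1/v$. The limit
is therefore a fixed multiple of a component of $\phi^N(q)$. Lemma \ref{growth}
gives $|\phi^N(q)|\to\infty$.
\end{proof}

\bigskip\noindent\textbf{Concluding remarks}
\begin{enumerate}
\item For the Weyl and Maxwell equations, the formula \eqref{formula} and the
estimate \eqref{sup} hold for all $C^{2,\omega}$ metrics if and only if
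\eqref{cond} holds. Penrose's integral makes sense for every $C^2$ metric, as
expected in \cite{J}, but it cannot always be completed by an integrable tail.
\item Theorem \ref{main} represents a given solution. It does not assert
existence, which for $n\ge3$ is subject to consistency conditions on the Weyl
curvature. These conditions exclude the fields of Section 4, and we do not claim
that \eqref{cond} is necessary for $n\ge3$.
\item The kernel $W$ is the sum of the term $XZ$ of \eqref{left}, suitably
normalized, and of a square integrable term obtained by duality. Nothing is
claimed beyond the null cut loci of $p_0$ and $q$.
\end{enumerate}

\end{document}
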